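# LOCALIZING THE FROBENIUS-SCHUR INDICATOR FOR ABELIAN EXTENSIONS OF HOPF ALGEBRAS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Let $H$ be a semisimple Hopf algebra which is a cocentral abelian extension of a group algebra $kL$ by a dual group algebra $(kG)^*$. The simple $H$-modules are induced from the stabilizers in $L$ of elements $g\in G$. The main theorem of Kashina, Mason and Montgomery [KMM, Theorems 5.1 and 5.5] computes their Frobenius-Schur indicators inside the subgroup of $L$ preserving $\{g,g^{-1}\}$. In this paper we give a short proof of that theorem, under its original hypotheses (Theorem 4.2).

The proof uses one observation twice: if a central element preserves a subspace, it has the same trace on every translate of that subspace. Thus no induced character has to be computed, and no induced module has to be decomposed. The first use works for arbitrary cocycles, and turns the general formula [KMM, Theorem 4.4] into a single sum.

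We also reprove the principal application in [KMM], that all simple modules of the Drinfeld double $D(S_n)$ have indicator 1. Our argument is an induction which removes one cycle at a time. It needs no representation theory of wreath products or of $S_n$.

The original proof of the main theorem evaluates an induced character, collapses the resulting double sum by a conjugation identity for the dual cocycle, and ends with a case analysis from Clifford theory. Several other approaches have appeared since. For trivial cocycles, [KSZ, Section 7] obtains all higher indicators by expanding the Sweedler powers of the integral and applying the induced character formula. For doubles, [GM] proves the theorem by a case analysis of invariants in the tensor square; that proof also covers non-semisimple doubles, which we do not treat. Natale [N] and Schauenburg [S1] [S2] give formulas for group-theoretical fusion categories, by way of quasi-Hopf algebras and Drinfeld centers respectively.

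Our ingredients have precedents. The centrality in Lemma 3.1 is known [KSZ, Proposition 2.1], and Hayashi [Ha] also exploits centrality to compute indicators for certain weak Hopf algebras. For trivial cocycles, the last step of Theorem 4.2 is an identity of Kawanaka and Matsuyama [KM]; see [S3, Section 3] for a short proof with induced characters. Section 5 adapts Gelfand's trick as it is used for $S_{n-1}\subset S_n$ in [VO].

We now fix notation. The field $k$ is algebraically closed of characteristic not 2, modules are finite-dimensional, and all Hopf algebras are semisimple and cosemisimple. We write $\Delta(h)=\sum h_1\otimes h_2$, and $S$ for the antipode. Let $\Lambda$ be the two-sided integral with $\varepsilon(\Lambda)=1$, and put $\Lambda^{[2]}=\sum\Lambda_1\Lambda_2$. The *indicator* of a module $M$ with character $\chi$ is
$$\nu_H(M)=\nu_H(\chi)=\operatorname{Tr}(\Lambda^{[2]}\mid M).$$
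The following result is needed only in Section 5.

**Theorem 1.1.** [LM] *A simple $H$-module $M$ has indicator $\pm1$ if $M\cong M^*$, and $0$ otherwise. For $s=\pm1$, the indicator is $s$ if and only if $M$ has a non-degenerate bilinear form such that*
$$\langle hv,w\rangle=\langle v,S(h)w\rangle,\qquad \langle v,w\rangle=s\langle w,v\rangle$$
*for all $h\in H$ and $v,w\in M$.*

## 2. Abelian extensions and their modules

We recall the standard presentation of a cocentral abelian extension $H=(kG)^*\#_\sigma^\tau kL$; see [A] or [KMM, Section 2]. Here $G$ and $L$ are finite groups of order invertible in $k$, and $L$ acts on $G$ by automorphisms, written $x\rightharpoonup g$. Let $\{p_g\}$ be the basis of orthogonal idempotents of $(kG)^*$. Then $H$ has basis $\{p_g\overline x\mid g\in G,\ x\in L\}$, and
$$\overline x\,p_g=p_{x\rightharpoonup g}\,\overline x,\qquad \overline x\,\overline y=\sum_{g\in G}\sigma_g(x,y)\,p_g\overline{xy},\tag{2.1}$$
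$$\Delta(p_g\overline x)=\sum_{ab=g}\tau_{a,b}(x)\,p_a\overline x\otimes p_b\overline x,\qquad \varepsilon(p_g\overline x)=\delta_{g,1}.\tag{2.2}$$
The scalars $\sigma_g(x,y)$ and $\tau_{a,b}(x)$ are non-zero, and equal 1 whenever a subscript or an argument is 1. In particular each $\overline x$ is a unit, and $\Lambda=\frac1{|L|}\sum_{x\in L}p_1\overline x$. The double $D(G)$ is the case in which $L=G$ acts by conjugation and both cocycles are trivial.

For $g\in G$, put
$$L_g=\{z\in L\mid z\rightharpoonup g=g\},\qquad L_{g,g^{-1}}=\{z\in L\mid z\rightharpoonup g=g^{-1}\}.$$
Their union $\tilde L_g$ is the subgroup preserving $\{g,g^{-1}\}$, and $z^2\in L_g$ for every $z\in\tilde L_g$. Choose a set $T_g$ of left coset representatives for $L_g$ in $L$, with $1\in T_g$.

Let $V$ be a module over the twisted group algebra $k_{\sigma_g}L_g$, and let $\chi(z)$ be the trace on $V$ of the basis element indexed by $z$. We make $V$ a module over $(kG)^*\#_\sigma kL_g$ by letting $\overline z$ act as that basis element and $p_h$ act as $\delta_{h,g}$. Let $\hat V$ be the induced $H$-module, with character $\hat\chi$. Since the $\overline x$, $x\in T_g$, form a basis of $H$ as a right module over this subalgebra,
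$$\hat V=\bigoplus_{x\in T_g}\overline xV,\qquad \overline xV=p_{x\rightharpoonup g}\hat V.\tag{2.3}$$

The next lemma is standard (compare [KMM, Theorem 3.3]). It shows that our formulas cover all simple modules.

**Lemma 2.4.** *If $V$ is simple, so is $\hat V$. Every simple $H$-module arises in this way.*

*Proof.* A submodule $U$ of $\hat V$ is the sum of the spaces $p_{x\rightharpoonup g}U=\overline x\,p_gU$, and $p_gU$ is a submodule of $V$. This proves the first claim. Given a simple $H$-module $M$, choose $g$ with $p_gM\ne0$ and a simple $k_{\sigma_g}L_g$-submodule $V$ of $p_gM$. The inclusion extends to a non-zero map $\hat V\to M$ of simple modules, which is an isomorphism. □

## 3. The Schur indicator for arbitrary cocycles

**Lemma 3.1.** *The element $\Lambda^{[2]}$ is central in $H$.*

*Proof.* Since $\Lambda$ is a two-sided integral, for $h\in H$ we have
$$\sum S(h)\Lambda_1\otimes\Lambda_2=\sum S(h_1)h_2\Lambda_1\otimes h_3\Lambda_2=\sum\Lambda_1\otimes h\Lambda_2,$$
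$$\sum\Lambda_1\otimes\Lambda_2S(h)=\sum\Lambda_1h_1\otimes\Lambda_2h_2S(h_3)=\sum\Lambda_1h\otimes\Lambda_2.$$
Multiplying the tensor factors gives $S(h)\Lambda^{[2]}=\sum\Lambda_1h\Lambda_2=\Lambda^{[2]}S(h)$, and $S$ is bijective. □

**Lemma 3.2.** *Let $M$ be a module over an algebra, and suppose that $M=u_1V\oplus\dots\oplus u_rV$ for a subspace $V$ and units $u_i$. If $c$ is central and $cV\subseteq V$, then $\operatorname{Tr}(c\mid M)=r\operatorname{Tr}(c\mid V)$.*

*Proof.* Each $u_i:V\to u_iV$ is a linear isomorphism commuting with $c$. □

**Theorem 3.3.** *For any $\sigma$ and $\tau$, and any $k_{\sigma_g}L_g$-module $V$,*
$$\nu_H(\hat\chi)=\frac1{|L_g|}\sum_{z\in L_{g,g^{-1}}}\tau_{g,g^{-1}}(z)\,\sigma_g(z,z)\,\chi(z^2).$$

*Proof.* By (2.2), $\Lambda^{[2]}=\frac1{|L|}\sum_{a\in G,\,z\in L}\tau_{a,a^{-1}}(z)\,p_a\overline z\,p_{a^{-1}}\overline z$. Hence (2.1) gives
$$p_g\Lambda^{[2]}=\frac1{|L|}\sum_{z\in L_{g,g^{-1}}}\tau_{g,g^{-1}}(z)\,\sigma_g(z,z)\,p_g\overline{z^2}.\tag{3.4}$$
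The central element $\Lambda^{[2]}$ preserves $V=p_g\hat V$ and acts there as (3.4). By (2.3) and Lemma 3.2, its trace on $\hat V$ is $[L:L_g]$ times the trace of (3.4) on $V$. □

**Remark 3.5.** This also explains the double sum in [KMM, Theorem 4.4]. For $x\in T_g$ and $z\in L_{g,g^{-1}}$, put $h=x\rightharpoonup g$ and $y=xzx^{-1}$. By (2.1),
$$p_h\overline{y^2}\,\overline x=\sigma_h(y^2,x)\,\sigma_h(x,z^2)^{-1}\,\overline x\,p_g\overline{z^2}.$$
So (3.4), with $h$ in place of $g$, yields
$$\operatorname{Tr}(\Lambda^{[2]}\mid\overline xV)=\frac1{|L|}\sum_{z\in L_{g,g^{-1}}}\frac{\tau_{h,h^{-1}}(y)\,\sigma_h(y,y)\,\sigma_h(y^2,x)}{\sigma_h(x,z^2)}\,\chi(z^2).$$
Summing over $x$ gives the formula in [KMM]. By centrality, these $|T_g|$ traces are all equal.

## 4. The local indicator

In this section $\sigma$ is trivial and $\tau$ is arbitrary. Fix $g\in G$, and write $\varphi(z)=\tau_{g,g^{-1}}(z)$.

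**Lemma 4.1.** *The function $\varphi$ is a linear character of $\tilde L_g$.*

*Proof.* Apply coassociativity to $\overline x$ and compare coefficients of $p_g\overline x\otimes p_{g^{-1}}\overline x\otimes p_g\overline x$. This gives $\tau_{g,g^{-1}}(x)=\tau_{g^{-1},g}(x)$. Next, $\Delta(\overline{xy})=\Delta(\overline x)\Delta(\overline y)$ gives
$$\varphi(xy)=\varphi(x)\,\tau_{a,a^{-1}}(y),\qquad\text{where }a=x^{-1}\rightharpoonup g.$$
If $x\in\tilde L_g$, then $a=g^{\pm1}$, so the last factor is $\varphi(y)$. □

Let $\Lambda_g$ and $\tilde\Lambda_g$ be the normalized integrals of $kL_g$ and $k\tilde L_g$. For a group character $\chi$ we have $\chi^{[2]}(z)=\chi(z^2)$, and the convolution product $*$ is pointwise on group elements. For example,
$$(\varphi*\chi^{[2]})(\Lambda_g)=\frac1{|L_g|}\sum_{z\in L_g}\varphi(z)\chi(z^2).$$
We can now prove the main theorem.

**Theorem 4.2.** [KMM, Theorem 5.1] *Suppose that $\sigma$ is trivial. Let $V$ be a simple $kL_g$-module with character $\chi$, and let $\tilde\chi$ be the character of $\tilde V=\operatorname{Ind}_{L_g}^{\tilde L_g}V$. Then*
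$$\nu_H(\hat\chi)=\begin{cases}(\varphi*\chi^{[2]})(\Lambda_g)&\text{if }g^2=1,\\[1mm] (\varphi*\tilde\chi^{[2]})(\tilde\Lambda_g)-(\varphi*\chi^{[2]})(\Lambda_g)&\text{if }g^2\neq1.\end{cases}$$

*Proof.* If $g^2=1$, then $L_{g,g^{-1}}=L_g$, and the assertion is Theorem 3.3.

Let $g^2\ne1$. The element $c=\sum_{z\in\tilde L_g}\varphi(z)z^2$ lies in $kL_g$, and it is central in $k\tilde L_g$ because $\varphi$ is a class function. Lemma 3.2, applied to $\tilde V$, gives $\tilde\chi(c)=[\tilde L_g:L_g]\,\chi(c)$. Therefore
$$(\varphi*\tilde\chi^{[2]})(\tilde\Lambda_g)=\frac{\tilde\chi(c)}{|\tilde L_g|}=\frac1{|L_g|}\sum_{z\in\tilde L_g}\varphi(z)\chi(z^2).$$
Now $\tilde L_g$ is the disjoint union of $L_g$ and the possibly empty set $L_{g,g^{-1}}$. The terms from $L_g$ contribute $(\varphi*\chi^{[2]})(\Lambda_g)$, and the others contribute $\nu_H(\hat\chi)$ by Theorem 3.3. □

Taking $\varphi=1$ shows that $\nu_H(\hat\chi)$ is the "local indicator" of $\chi$.

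**Corollary 4.3.** [KMM, Theorem 5.5] *If both cocycles are trivial, then $\nu_H(\hat\chi)$ equals $\nu_{kL_g}(\chi)$ when $g^2=1$, and $\nu_{k\tilde L_g}(\tilde\chi)-\nu_{kL_g}(\chi)$ otherwise.*

## 5. Positivity for the symmetric group

We begin with a criterion for the indicator to survive restriction. It is a form of the familiar principle that a self-dual constituent of multiplicity one inherits the sign of an invariant form.

**Lemma 5.1.** *Let $H'$ be a Hopf subalgebra of $H$, and suppose that $S$ fixes every element of the centralizer of $H'$ in $H$. If $M$ is a simple $H$-module and $N\subseteq M$ is a simple $H'$-submodule, then $\nu_H(M)=\nu_{H'}(N)$.*

*Proof.* The central idempotent belonging to $M$ is fixed by $S$, so $M\cong M^*$. Thus $M$ has a form as in Theorem 1.1, with sign $\nu_H(M)$.

Choose an $H'$-linear projection $e$ of $M$ onto $N$, and regard it as an element of the direct factor $\operatorname{End}(M)$ of $H$. It centralizes $H'$, so $S(e)=e$. For $v\in N$ and $w\in M$ we get
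$$\langle v,w\rangle=\langle ev,w\rangle=\langle v,ew\rangle.$$
Hence a vector of $N$ orthogonal to $N$ is orthogonal to $M$. The form is therefore non-degenerate on $N$, and Theorem 1.1 applies to $N$ with the same sign. □

Let $S_{n-1}\subseteq S_n$ be the stabilizer of the point $n$. Apart from the condition that $n$ be fixed, the next lemma is contained in [GM, Theorem 1.2].

**Lemma 5.2.** *If $g,x\in S_n$ commute, then conjugation by some $w\in S_{n-1}$ inverts both.*

*Proof.* Choose a base point in each orbit of the abelian group $A=\langle g,x\rangle$, with $n$ among them. For $a\in A$ and each base point $i$, set $w(ai)=a^{-1}i$. This is well defined, since applying $a^{-1}b^{-1}$ to $ai=bi$ gives $b^{-1}i=a^{-1}i$. Then $w^2=1$, $w(n)=n$, and $wbw=b^{-1}$ for all $b\in A$. □

**Theorem 5.3.** [KMM, Theorem 6.3] *Suppose that $n!$ is invertible in $k$. Then $\nu(M)=1$ for all simple $D(S_n)$-modules $M$.*

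*Proof.* We use induction on $n$, starting from $D(S_0)=k$. For $n\geq1$, let $H=D(S_n)$ and $H'=(kS_n)^*\#kL$, where $L=S_{n-1}$. We omit the bars, as the cocycles are trivial.

Let $t=\sum t_{g,x}\,p_gx$ centralize $H'$. Since $t$ commutes with every $p_h$, only commuting pairs $(g,x)$ occur in it. For such a pair, $S(p_gx)=x^{-1}p_{g^{-1}}=p_{g^{-1}}x^{-1}$. Since $t$ commutes with $S_{n-1}$, Lemma 5.2 gives $t_{g,x}=t_{g^{-1},x^{-1}}$. Thus $S(t)=t$. By Lemmas 5.1 and 2.4, it now suffices to show that $\nu_{H'}(\hat V)=1$ for each $g\in S_n$ and each simple $kL_g$-module $V$.

Let $Y$ be the set of points outside the cycle of $g$ through $n$, and let a prime denote restriction to $Y$. Fix $s=\pm1$. If $z\in S_{n-1}$ satisfies $zgz^{-1}=g^s$, its action on that cycle is forced:
$$z(g^in)=g^{si}n.$$
Hence $z$ preserves $Y$, and $z'g'z'^{-1}=g'^{\,s}$. Conversely, the displayed rule extends any solution $z'\in\operatorname{Sym}(Y)$ of the last equation to such a $z$.

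Restriction therefore identifies $L_g$ with the centralizer of $g'$ in $\operatorname{Sym}(Y)$, and $L_{g,g^{-1}}$ with the set of permutations of $Y$ inverting $g'$. It also commutes with squaring. So Theorem 3.3 gives the same sum for $\nu_{H'}(\hat V)$ as for the simple $D(\operatorname{Sym}(Y))$-module attached to $(g',V)$. Since $|Y|<n$, that sum is 1. □
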